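# Maximal oracle inequalities for predicting a stationary time series from its past

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvai, Yakowitz and Györfi constructed an estimator of the conditional law of $X_0$ given the infinite past that converges almost surely for every stationary process. Their theorem gives no rate, and their estimator uses the data very inefficiently. We show that almost sure convergence can be had at essentially no statistical cost. Any sequence of estimators can be converted, by an explicit procedure, into one whose *worst error over all sample sizes $m\ge n$* has expectation at most twice the original risk at sample sizes comparable to $n$, plus $O(1/n)$. Only stationarity is assumed, and the order of the remainder is optimal. We deduce a finite-sample strengthening of the Morvai–Yakowitz–Györfi theorem, and a relative-entropy version that is minimax optimal for Markov chains. We also obtain almost sure convergence in total variation whenever the conditional law has a density.

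## 1. The problem and previous results

Let $(X_t)_{t\in\mathbb Z}$ be stationary. Write $X_s^t=(X_s,\dots,X_t)$ and $X^-=X_{-\infty}^{-1}$. The problem is to estimate
$$P^-=P(X_0\in\cdot\mid X^-)$$
from $X_{-n}^{-1}$, without knowing the law of the process.

**Almost sure convergence.** Ornstein [1] found an almost surely consistent estimator for finite alphabets. Algoet [2] treated Polish spaces, with convergence in the weak topology. The main theorem of Morvai, Yakowitz and Györfi [3] reaches the same conclusion with a much simpler estimator. Conditional means of unbounded variables were treated later [4, 5]. These are asymptotic results. For an ergodic finite-alphabet process of positive entropy, the estimator of [3] averages only $O(\log^* n)$ of the $n$ observations, where $\log^*$ is the iterated logarithm [6, (7)].

**Convergence in mean.** Morvai, Yakowitz and Algoet [6] gave far more efficient estimators, proved convergence in mean, and left almost sure convergence open. See also [7]. Han, Jana and Wu [8] determined the minimax relative-entropy risk, at a single sample size, for stationary Markov chains of order $k$ on $a$ letters. Up to constants depending only on $k$, it is
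$$\frac{a^{k+1}}{n}\ln\frac{n}{a^{k+1}}\tag{1}$$
when $a\le n^{1/(k+1)}/C_k$ and either $k=1,\ a\ge3$ or $k\ge2,\ a\ge2$.

**Stronger conclusions under assumptions.** For finite alphabets, Oliveira [9] proved an oracle inequality whose bias term measures continuity of the transition probabilities. His estimator is strongly consistent for ergodic, almost surely continuous processes. Dębowski [10] states that Cesàro means of universal densities are strongly consistent in total variation. He assumes ergodicity, finite-dimensional densities with respect to a finite reference measure, and a finite differential entropy rate.

**What is new.** We bound the expected supremum of the error over all sample sizes $m\ge n$, for every stationary process, by the risk of an *arbitrary* competing estimator. To my knowledge no such inequality was known.

It does not follow from bounds at single sample sizes. A union bound adds the errors over all dyadic scales, and for a general stationary process that sum of bounds diverges. In our inequality the error of the competitor is paid only once.

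The main result is Theorem 1. Theorems 3 and 5 each strengthen the conclusion of the main theorem of [3], using new estimators. Theorem 4 strengthens the upper bound in (1), and Theorem 5 removes the entropy assumption of [10].

## 2. Results

### 2.1 The general inequality

Let the $X_t$ take values in a standard Borel space $\mathcal X$. Fix a standard Borel space $\mathcal Z$ and a probability kernel $K$ from $\mathcal X$ to $\mathcal Z\times[0,1]$. Given the whole process, draw $(Z,Y)$ from $K(X_0;\cdot)$. The quantity to be estimated is
$$p=p(X^-,Z)=E(Y\mid X^-,Z).$$

Two examples explain the formulation.

* If $X_t=(Z_t,Y_t)$ and $K(x;\cdot)=\delta_x$, then $p=E(Y_0\mid X^-,Z_0)$. This covers the regression and pattern recognition problems of [3].
* If $\mathcal X=\mathbb R$, $Z$ is independent of the process and $Y=1\{X_0\le Z\}$, then $p(X^-,\cdot)$ is the distribution function of $P^-$.

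We use either of two losses $\lambda(u,y)$, where $u\in I$ and $y\in[0,1]$.

| | $I$ | $\lambda(u,y)$ | $d(p,u)$ | $\eta$ |
|---|---|---|---|---|
| square | $[0,1]$ | $(u-y)^2$ | $(u-p)^2$ | $1/2$ |
| logarithmic | $(0,1)$ | $-y\ln u-(1-y)\ln(1-u)$ | $p\ln\frac pu+(1-p)\ln\frac{1-p}{1-u}$ | $1$ |

A *rule* is a sequence of measurable functions $g_t:\mathcal X^t\times\mathcal Z\to I$. Its risk at sample size $t$ is
$$R(g_t)=E\,d\big(p,\,g_t(X_{-t}^{-1},Z)\big).$$

Let $(g^k)$ be a finite or countable family of rules, with weights $\pi_k>0$ satisfying $\sum_k\pi_k\le1$. We assume that for each $t$, all the $g_t^k$ take values in one compact subinterval of $I$. For square loss this is automatic.

**Theorem 1.** Section 3 constructs from $K$, $(g^k)$ and $(\pi_k)$ a deterministic rule $(\hat p_n)_{n\ge2}$ with the following property. Let $n\ge2$, and let $N$ be the power of two with $2N\le n<4N$. Then for every stationary process and every $k$,
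$$E\sup_{m\ge n}d\big(p,\hat p_m(X_{-m}^{-1},Z)\big)\ \le\ \frac2N\sum_{t=N}^{2N-1}R(g_t^k)+\frac{2\ln(1/\pi_k)+5\ln2}{\eta N}.\tag{2}$$

For a single rule $g$ and square loss, this gives
$$E\sup_{m\ge n}(\hat p_m-p)^2\le 2\max_{n/4<t<n}R(g_t)+\frac{28}{n}.$$
Thus $\hat p_n$ converges almost surely for every process for which $g_n$ converges in mean. The remainder cannot be made $o(1/n)$; see Proposition 8.

One can also have consistency where $g$ itself fails.

**Corollary 2.** For square loss and any rule $g$, there is a rule $\hat p$ such that, for every stationary process, $\hat p_n\to p$ almost surely and
$$E\sup_{m\ge n}(\hat p_m-p)^2\le 2\max_{n/4<t<n}R(g_t)+\frac{39}{n}\qquad(n\ge2).$$

### 2.2 Real-valued processes

Let $\mathcal X=\mathbb R$ and $F(z)=P(X_0\le z\mid X^-)$. Fix a probability measure $\nu$ on $\mathbb R$ with full support.

Fix countably many measurable *context maps* $c_k:\mathbb R^{r_k}\to\{1,\dots,S_k\}$, with weights $\pi_k$ as above. Assume that along some subsequence the σ-fields $\sigma(c_k(X_{-r_k}^{-1}))$ increase to $\sigma(X^-)$. For example, one can quantize the last $k$ observations with the $k$th partition used in [3]. Put
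$$F_k(z)=P\big(X_0\le z\mid c_k(X_{-r_k}^{-1})\big),\qquad \beta_k=E\int(F_k-F)^2\,d\nu .$$

**Theorem 3.** There are distribution functions $\hat F_n$, computed from $X_{-n}^{-1}$, such that for every stationary real-valued process:

1. $\hat F_n\to F$ weakly, almost surely.
2. For all $n\ge2$ and all $k$ with $r_k\le n/4$,
$$E\int\sup_{m\ge n}(\hat F_m-F)^2\,d\nu\ \le\ 2\beta_k+\frac{8S_k\ln(1+n/S_k)+16\ln(1/\pi_k)+28}{n}.\tag{3}$$

Part 1 is the conclusion of [3, Theorem 1]. Part 2 is new. It bounds, in particular, the error at any random sample size $\tau\ge n$, however $\tau$ is chosen.

As an example, suppose the process is $[0,1]$-valued and Markov of order $r$, and that $F(z)$ is $\alpha$-Hölder in $X_{-r}^{-1}$, uniformly in $z$. Include, for all $r$ and $l$, the context that quantizes the last $r$ values into $2^l$ equal cells of $[0,1]$, with weight proportional to $2^{-r-l}$. For this context $\beta=O(2^{-2\alpha l})$ and $S=2^{rl}$. Optimizing over $l$ bounds the left side of (3) by
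$$O\big((\ln n/n)^{2\alpha/(2\alpha+r)}\big).$$
This needs no mixing condition and no knowledge of $r$ or $\alpha$.

### 2.3 Finite alphabets

Let $|\mathcal X|=a\ge2$, and let $D$ denote relative entropy. Put
$$H_k=H(X_0\mid X_{-k}^{-1}),\qquad H=H(X_0\mid X^-),\qquad M_k=a^k(a-1).$$

**Theorem 4.** There are estimators $\hat P_n$, computed from $X_{-n}^{-1}$, such that for every stationary process, all $n\ge 2$ and all $0\le k\le n/4$,
$$E\sup_{m\ge n}D(P^-\|\hat P_m)\le 2(H_k-H)+\frac{M_k}{n}\Big(8\ln\Big(1+\frac n{M_k}\Big)+28\Big).\tag{4}$$
In particular, $D(P^-\|\hat P_n)\to0$ almost surely and in mean.

For a Markov chain of order $k$ we have $H_k=H$. So one universally strongly consistent estimator attains the minimax rate (1) for all orders at once, with the supremum over all later sample sizes inside the expectation.

If only $H_k-H=O(1/k)$, then (4) gives $O(1/\ln n)$. This rate is not summable over dyadic $n$, so a union bound would give nothing here.

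### 2.4 Total variation

Let $\mathcal X$ be Polish and let $\mu$ be a nonzero σ-finite measure on it. Write $P^-=q\mu+\sigma^-$ for the Lebesgue decomposition, with $\sigma^-\perp\mu$.

**Theorem 5.** There are probability measures $\tilde P_n$, computed from $X_{-n}^{-1}$ and $\mu$, such that for every stationary process, almost surely,
$$\tilde P_n\to P^-\ \text{ weakly}\qquad\text{and}\qquad \limsup_{n\to\infty}\ \sup_A|\tilde P_n(A)-P^-(A)|\le\sigma^-(\mathcal X).$$
In particular, the convergence is in total variation almost surely on the event $\{P^-\ll\mu\}$.

## 3. The construction

At each level $j\ge0$ we run an online forecaster that restarts every $2^j$ steps. It competes with the given rules. It also competes with its own forecast clipped to the range of forecasts made at lower levels. The second requirement will prevent the range of the forecasts from growing much as further levels are added.

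Competing with experts whose advice depends on the forecaster's own prediction, by means of a fixed point, is a known device: these are the "second-guessing experts" of Vovk [11] and Chernov et al. [12]. Averaging over starting times is also standard; see [8]. The new ingredients are the clipping experts across scales and their use in Lemma 7. That lemma is similar in spirit to the pathwise proofs of Doob's inequality in [13].

### Forecasts along a fixed sequence

For measurable $u:\mathcal Z\to I$ and $\xi\in\mathcal X$, put
$$\ell(u,\xi)=\int\lambda(u(z),y)\,K(\xi;dz,dy).$$

Fix $x\in\mathcal X^{\mathbb Z}$. A *$j$-block* is a set of integers of the form $[v2^j,(v+1)2^j)$, with $v\in\mathbb Z$. We define forecasts $f_{j,t}:\mathcal Z\to I$ by induction on $j\ge0$ and, within each $j$-block, by induction on $t$.

Write
$$L_{i,j,t}=\min_{i\le l\le j}f_{l,t},\qquad U_{i,j,t}=\max_{i\le l\le j}f_{l,t}.$$
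Minima, maxima and medians of functions are taken pointwise in $z$.

Let $s=t\bmod 2^j\in\{0,\dots,2^j-1\}$. At level $j$, each *expert* $e$ has a prior weight $\rho_e$ and, at time $t$, a map $\phi_{j,t}^e$ acting on functions $u:\mathcal Z\to I$. There are two kinds.

* **Base experts.** For each $k$ there is an expert of prior weight $\pi_k/2$. Its map is constant, with value
$$\gamma_{j,t}^k=g^k_{2^j+s}\big(x_{t-s-2^j}^{t-1},\,\cdot\,\big).$$
* **Clipping experts.** For each $0\le i<j$ there is an expert of prior weight $2^{-(j-i)-1}$. Its map is
$$u\mapsto\operatorname{med}\big(L_{i,j-1,t},\ u,\ U_{i,j-1,t}\big).$$

The prior weights sum to at most one. Set
$$w_{j,t}^e=\rho_e\exp\Big(-\eta\sum_{v=t-s}^{t-1}\ell\big(\phi_{j,v}^e(f_{j,v}),x_v\big)\Big),\qquad \bar w_{j,t}^e=\frac{w_{j,t}^e}{\sum_{e'}w_{j,t}^{e'}}.$$
Define $f_{j,t}$ as the solution of
$$f_{j,t}=\sum_e\bar w_{j,t}^e\,\phi_{j,t}^e(f_{j,t}).\tag{5}$$

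To see that this is well defined, let $I_0\subset I_1\subset\cdots$ be compact subintervals of $I$ such that $I_j$ contains the values of all $g_v^k$ with $v<2^{j+1}$. Inductively, all earlier forecasts at levels up to $j$ take values in $I_j$. So the losses are bounded and the weights are positive.

The right side of (5) maps the measurable functions $\mathcal Z\to I_j$ into themselves. Base maps are constant and clipping maps are 1-Lipschitz. The right side is therefore a contraction in the supremum norm, with constant at most the total normalized weight of the clipping experts, which is less than one.

Hence (5) has a unique solution. It is the limit, uniformly in $z$, of the iterates started from a base forecast. In particular it is jointly measurable in $(x,z)$.

### The estimator

Let $(Tx)_v=x_{v+1}$. Since the blocks are nested, induction gives two properties.

* $f_{j,t}(x)$ depends only on $x_{t-s-2^j}^{t-1}$.
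* $f_{j,t+2^j}(x)=f_{j,t}(T^{2^j}x)$.

Move time $t$ to the origin by putting $\tilde f_{j,t}(x)=f_{j,t}(T^{-t}x)$. Then $\tilde f_{j,t}$ depends only on $x_{-2^{j+1}+1}^{-1}$, and it is $2^j$-periodic in $t$. Define
$$\hat p_n=\hat p^{(j)}:=2^{-j}\sum_{t=0}^{2^j-1}\tilde f_{j,t}\qquad\text{for }2^{j+1}\le n<2^{j+2}.\tag{6}$$
This uses only the last $n$ observations.

For a single rule and $K(x;\cdot)=\delta_x$, evaluating (6) takes $O(n^2\log n)$ evaluations of the rule, and the solution of as many scalar piecewise linear equations.

## 4. Proof of Theorem 1

We use three properties of the two losses.

**(A)** The function $u\mapsto e^{-\eta\lambda(u,y)}$ is concave on $I$. Indeed, it is either $e^{-(u-y)^2/2}$ with $|u-y|\le1$, or $u^y(1-u)^{1-y}$.

**(B)** The function $u\mapsto d(p,u)$ is convex and nonnegative.

**(C)** There is a finite constant $\lambda^*$, depending on the process, such that
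$$E\,\ell\big(V(X^-,\cdot),X_0\big)=\lambda^*+E\,d\big(p,V(X^-,Z)\big)$$
for every measurable $V$ with values in a compact subinterval of $I$.

To verify (C), note that its left side is $E\lambda(V(X^-,Z),Y)$, and condition on $(X^-,Z)$. The constant is $E(Y-p)^2$ for square loss, and the expected binary entropy of $p$ for logarithmic loss.

The next two lemmas hold for every sequence $x$.

**Lemma 6.** For every $j$-block $B$ and every expert $e$ of level $j$,
$$\sum_{t\in B}\Big[\ell(f_{j,t},x_t)-\ell\big(\phi_{j,t}^e(f_{j,t}),x_t\big)\Big]\le\frac{\ln(1/\rho_e)}{\eta}.$$

*Proof.* Fix $t\in B$, and abbreviate $f=f_{j,t}$, $h_e=\phi_{j,t}^e(f)$ and $\bar w_e=\bar w^e_{j,t}$. By Jensen's inequality,
$$\sum_e\bar w_e\exp\big(\eta[\ell(f,x_t)-\ell(h_e,x_t)]\big)\le\int\frac{\sum_e\bar w_e\exp(-\eta\lambda(h_e(z),y))}{\exp(-\eta\lambda(f(z),y))}\,K(x_t;dz,dy).$$
By (5), $f(z)=\sum_e\bar w_eh_e(z)$. By (A), the integrand is therefore at most one.

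So charging the experts their losses at time $t$ multiplies the total weight by at most $\exp(-\eta\ell(f_{j,t},x_t))$. The total weight at the start of $B$ is at most one. After all the losses in $B$ have been charged, we get
$$\rho_e\exp\Big(-\eta\sum_{t\in B}\ell\big(\phi_{j,t}^e(f_{j,t}),x_t\big)\Big)\le\exp\Big(-\eta\sum_{t\in B}\ell(f_{j,t},x_t)\Big).$$
Take logarithms. ∎

The key step is that the upper and lower envelopes of the forecasts have small combined loss, however many levels they include.

**Lemma 7.** For all $0\le i\le J$ and all $k$,
$$2^{-J}\sum_{t=0}^{2^J-1}\Big[\ell(L_{i,J,t},x_t)+\ell(U_{i,J,t},x_t)-2\ell(\gamma_{i,t}^k,x_t)\Big]\le\frac{2\ln(1/\pi_k)+5\ln2}{\eta\,2^i}.$$

*Proof.* For real numbers $L\le U$ and $f$, the triple
$$\big(\min(L,f),\ \operatorname{med}(L,f,U),\ \max(U,f)\big)$$
is a permutation of $(L,f,U)$. The sum of $\lambda(\cdot,y)$ over the two triples is therefore the same.

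For $j>i$, put $C_{j,t}=\operatorname{med}(L_{i,j-1,t},f_{j,t},U_{i,j-1,t})$, and write $\ell_t=\ell(\cdot,x_t)$. Apply the preceding observation at each $(z,y)$ and integrate against $K(x_t;\cdot)$:
$$\ell_t(L_{i,j,t})+\ell_t(U_{i,j,t})=\ell_t(L_{i,j-1,t})+\ell_t(U_{i,j-1,t})+\ell_t(f_{j,t})-\ell_t(C_{j,t}).$$
Since $L_{i,i,t}=U_{i,i,t}=f_{i,t}$, summing over $j$ gives
$$\ell_t(L_{i,J,t})+\ell_t(U_{i,J,t})-2\ell_t(\gamma_{i,t}^k)=2\big[\ell_t(f_{i,t})-\ell_t(\gamma_{i,t}^k)\big]+\sum_{j=i+1}^J\big[\ell_t(f_{j,t})-\ell_t(C_{j,t})\big].$$

The interval $[0,2^J)$ consists of $2^{J-j}$ $j$-blocks. Apply Lemma 6 to base expert $k$ at level $i$, and to clipping expert $i$ at each level $j>i$. The average over $t$ of the right side is at most
$$\frac{2\ln(2/\pi_k)}{\eta\,2^i}+\sum_{j>i}\frac{(j-i+1)\ln2}{\eta\,2^j}.$$
Since $\sum_{r\ge1}(r+1)2^{-r}=3$, this is the stated bound. ∎

*Proof of Theorem 1.* Let $N=2^i$ and fix $J\ge i$. Put
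$$\tilde L_t=\min_{i\le j\le J}\tilde f_{j,t},\qquad\tilde U_t=\max_{i\le j\le J}\tilde f_{j,t},$$
evaluated at $(X^-,Z)$.

We have $f_{j,t}(X)=\tilde f_{j,t}(T^tX)$ and $X_t=(T^tX)_0$. So stationarity and (C) give
$$E\,\ell(L_{i,J,t},X_t)=\lambda^*+E\,d(p,\tilde L_t),\qquad E\,\ell(U_{i,J,t},X_t)=\lambda^*+E\,d(p,\tilde U_t),$$
and likewise
$$E\,\ell(\gamma_{i,t}^k,X_t)=\lambda^*+R\big(g^k_{N+(t\bmod N)}\big).$$
Take expectations in Lemma 7. The terms $\lambda^*$ cancel, and we obtain
$$E\Big[2^{-J}\sum_{t=0}^{2^J-1}\big(d(p,\tilde L_t)+d(p,\tilde U_t)\big)\Big]\le\frac2N\sum_{t=N}^{2N-1}R(g_t^k)+\frac{2\ln(1/\pi_k)+5\ln2}{\eta N}.\tag{7}$$

Now let $i\le j\le J$. By periodicity, $\hat p^{(j)}=2^{-J}\sum_{t=0}^{2^J-1}\tilde f_{j,t}$. Also $\tilde L_t\le\tilde f_{j,t}\le\tilde U_t$. Using (B) twice,
$$d(p,\hat p^{(j)})\le2^{-J}\sum_{t=0}^{2^J-1}d(p,\tilde f_{j,t})\le2^{-J}\sum_{t=0}^{2^J-1}\big(d(p,\tilde L_t)+d(p,\tilde U_t)\big).$$
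The last expression does not depend on $j$. Hence the right side of (7) bounds $E\max_{i\le j\le J}d(p,\hat p^{(j)})$.

Let $J\to\infty$ and use monotone convergence. Every $\hat p_m$ with $m\ge n$ equals $\hat p^{(j)}$ for some $j\ge i$, so (2) follows. ∎

Below we use repeatedly that if $\varepsilon_m\ge0$ and $E\sup_{m\ge n}\varepsilon_m\to0$, then $\varepsilon_m\to0$ almost surely. This holds because $\limsup_m\varepsilon_m\le\sup_{m\ge n}\varepsilon_m$ for every $n$.

## 5. Proofs of Corollary 2 and Theorems 3 and 4

### Proof of Corollary 2

Choose countable algebras generating the σ-fields of $\mathcal X$ and $\mathcal Z$. The finite-dimensional rectangles with sides in these algebras generate a countable algebra on the space of pairs (past, $z$).

Let $h_1,h_2,\dots$ list the simple functions over this algebra with values in $\mathbb Q\cap[0,1]$. Each depends on finitely many coordinates. Under any probability measure, they are $L^2$-dense among the $[0,1]$-valued measurable functions.

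For $k\ge1$, put $g_t^k=h_k$ if $h_k$ depends only on $z$ and the last $t$ observations, and put $g_t^k=1/2$ otherwise. Put $g^0=g$. Apply Theorem 1 with $\pi_k=2^{-k-1}$, $k\ge0$.

Taking $k=0$ gives the stated inequality, because $N>n/4$ and $56\ln2<39$. Taking $k\ge1$ gives
$$\limsup_{n\to\infty}E\sup_{m\ge n}(\hat p_m-p)^2\le2\inf_kE(h_k-p)^2=0 .$$
Hence $\hat p_n\to p$ almost surely. ∎

### Proof of Theorem 3

Use square loss, and let $K(x;\cdot)$ be the law of $(Z,1\{x\le Z\})$ with $Z\sim\nu$. Then $p=F(Z)$ and $\ell(u,x)=\|u-1_{[x,\infty)}\|^2$, where the norm is that of $L^2(\nu)$.

*The base rules.* Write $t=N+s$, with $N$ a power of two and $0\le s<N$. If $r_k\le N$, let $g_t^k$ be the empirical distribution function of those $X_{-v}$, $1\le v\le s$, for which
$$c_k(X_{-v-r_k}^{-v-1})=c_k(X_{-r_k}^{-1}).$$
If there is no such $v$, or if $r_k>N$, use a fixed distribution function.

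Let $\hat F_n$ be the estimator (6) for this family. Distribution functions are closed under countable convex combinations, finite maxima and minima, and uniform limits. By induction, every solution of (5) is a distribution function, and hence so is $\hat F_n$.

*Their risk.* We use the standard regret bound for running means (compare [14]). Let $y_1,\dots,y_m$ be distribution functions, let $\bar y_v$ be the mean of the first $v$ of them, and let $\bar y_0$ be any distribution function. The updating formula for the sample variance gives
$$\min_u\sum_{v=1}^m\|y_v-u\|^2=\sum_{v=1}^m\Big(1-\frac1v\Big)\|y_v-\bar y_{v-1}\|^2 .$$
Since $\|y_v-\bar y_{v-1}\|\le1$ and $\frac1v\le\ln\frac{2v+1}{2v-1}$,
$$\sum_{v=1}^m\|y_v-\bar y_{v-1}\|^2-\min_u\sum_{v=1}^m\|y_v-u\|^2\le\sum_{v=1}^m\frac1v\le\ln(1+2m).\tag{8}$$

Suppose $r_k\le N$. Shift $g_{N+s}^k$ so that it predicts $X_s$, for $s=0,\dots,N-1$. It then predicts by the mean of $1_{[X_v,\infty)}$ over those times $0\le v<s$ that have the same context as time $s$. The shifted $F_k$ is a fixed function of the context.

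Apply (8) to each of the $S_k$ contexts and sum, using concavity of the logarithm. Then take expectations. Stationarity and (C) give
$$\sum_{t=N}^{2N-1}R(g_t^k)\le N\beta_k+S_k\ln(1+2N/S_k).$$
Substituting in (2), and using $n/4<N\le n/2$, proves (3).

*Consistency.* Martingale convergence for each $z$, followed by bounded convergence, gives $\inf_k\beta_k=0$. So the left side of (3) tends to zero. By Fubini's theorem, almost surely $\hat F_n(z)\to F(z)$ for $\nu$-almost every $z$. A set of full $\nu$-measure is dense, so $\hat F_n\to F$ weakly. ∎

### Proof of Theorem 4

*Reduction to binary forecasts.* Identify the letters with the leaves of a binary tree of depth $b=\lceil\log_2a\rceil$ in which every internal node has two children. Let $\mathcal Z$ consist of the internal nodes and one extra point $*$.

To sample from $K(x;\cdot)$, choose a depth uniformly from $\{0,\dots,b-1\}$. If the path to $x$ has an internal node at that depth, let $Z$ be that node and let $Y\in\{0,1\}$ indicate whether the path turns right there. Otherwise put $(Z,Y)=(*,1/2)$.

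Strictly positive distributions $Q$ on $\mathcal X$ correspond bijectively to their right-turn probabilities $u_Q(z)\in(0,1)$ at the internal nodes. Put $u_Q(*)=1/2$. With logarithmic loss, the chain rule for relative entropy reads
$$D(P^-\|Q)=b\,E\big[d(p,u_Q(Z))\mid X^-\big]$$
for any such $Q$ that is a function of $X^-$.

Given estimators $Q_t^k$, apply Theorem 1 to the rules $u_{Q_t^k}$. Let $\hat P_n$ be the distribution with right-turn probabilities $\hat p_n$. A supremum of conditional expectations is at most the conditional expectation of the supremum, so
$$E\sup_{m\ge n}D(P^-\|\hat P_m)\le\frac2N\sum_{t=N}^{2N-1}E\,D(P^-\|Q_t^k)+\frac{b\,(2\ln(1/\pi_k)+5\ln2)}{N}.\tag{9}$$
This holds for any family whose probabilities are, for each $t$, bounded away from zero uniformly in $k$.

*The base rules.* Take $\pi_k=2^{-k-1}$, $k\ge0$. For $t=N+s$ as before and $k\le N$, let $Q_t^k$ be Laplace's add-one estimate from those $X_{-v}$, $1\le v\le s$, whose preceding $k$ letters equal $X_{-k}^{-1}$. For $k>N$, use the uniform distribution. All these probabilities are at least $1/(t+a)$.

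The add-one rule assigns to a string of length $m$ with letter counts $m_1,\dots,m_a$ the probability
$$\binom{m+a-1}{a-1}^{-1}\binom{m}{m_1,\dots,m_a}^{-1}.$$
Any i.i.d. law assigns the string at most the second factor. So the excess logarithmic loss of the add-one rule over any fixed distribution is at most
$$\ln\binom{m+a-1}{a-1}\le(a-1)\Big(1+\ln\Big(1+\frac m{a-1}\Big)\Big).$$
Shift as in the previous proof, sum over the $a^k$ contexts using concavity, and take expectations:
$$\sum_{t=N}^{2N-1}E\,D(P^-\|Q_t^k)\le N(H_k-H)+M_k\big(1+\ln(1+N/M_k)\big).$$

The last numerator in (9) is $b(2k+7)\ln2$. This is at most $5M_k$, because $b\le a-1$ and $2k+7\le7a^k$. Since $n/4<N\le n$, inequality (4) follows. Finally, $H_k\downarrow H$ gives the stated convergence. ∎

## 6. Proof of Theorem 5

Replacing $\mu$ by an equivalent measure does not change $\sigma^-$, so we may assume that $\mu$ is a probability measure.

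*Step 1: test functions.* On a Polish space there are continuous functions $h_1,h_2,\dots:\mathcal X\to[0,1]$ such that, for probability measures, $Q_n\to Q$ weakly if and only if $\int h_k\,dQ_n\to\int h_k\,dQ$ for every $k$ [15, Chapter II, §6]. Corollary 2, with $Y=h_k(X_0)$ and trivial $Z$, gives estimators $e_{n,k}$ such that almost surely
$$e_{n,k}\to\int h_k\,dP^-\qquad\text{for every }k.\tag{10}$$

*Step 2: the density.* We use the familiar reduction of density estimation to classification against a reference measure [16, §14.2.4]. Take $\mathcal Z=\mathcal X$ and
$$K(x;\cdot)=\tfrac12\,\delta_{(x,1)}+\tfrac12\,\mu\otimes\delta_0 .$$
Given $X^-$, the pair $(Z,Y)$ has law $\frac12P^-\otimes\delta_1+\frac12\mu\otimes\delta_0$. So for almost every past, $p(X^-,\cdot)$ is a version of $dP^-/d(P^-+\mu)$. It therefore equals $q/(1+q)$ $\mu$-almost everywhere.

Let $\hat p_n$ be the estimator of Corollary 2 for this kernel, and put $q_n=\hat p_n/(1-\hat p_n)\in[0,\infty]$. The conditional law of $Z$ dominates $\mu/2$. By Fubini's theorem, almost surely
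$$q_n\to q\qquad\mu\text{-almost everywhere}.\tag{11}$$

*Step 3: combining the estimates.* Let $\mathcal M$ be the set of pairs $(v,\sigma)$ such that $0\le v\in L^1(\mu)$, $\sigma$ is a finite measure, and $v\mu+\sigma$ is a probability measure. Give it the product of the $L^1$ topology and the weak topology. It is separable and metrizable, so we can fix a dense sequence in it.

Define
$$\Psi_n(v,\sigma)=\sum_{k\ge1}2^{-k}\Big|\int h_k\,d(v\mu+\sigma)-e_{n,k}\Big|+\sum_{c\ge1}2^{-c}\int\big(\min(q_n,c)-v\big)_+\,d\mu .$$
Both series converge uniformly, so $\Psi_n$ is continuous on $\mathcal M$. For a fixed pair it is a measurable function of $X_{-n}^{-1}$.

Let $(v_n,\sigma_n)$ be the first member of the dense sequence at which $\Psi_n$ is less than its infimum plus $1/n$. This is a measurable choice. Put $\tilde P_n=v_n\mu+\sigma_n$.

Work on the event where (10) and (11) hold. Dominated convergence gives $\Psi_n(q,\sigma^-)\to0$, and hence $\Psi_n(v_n,\sigma_n)\to0$. The first series, together with (10), shows that $\tilde P_n\to P^-$ weakly.

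For every $c\ge1$,
$$\int(q-v_n)_+\,d\mu\le\int(q-c)_+\,d\mu+\int\big|\min(q,c)-\min(q_n,c)\big|\,d\mu+2^c\,\Psi_n(v_n,\sigma_n).$$
Let $n\to\infty$ and then $c\to\infty$. This gives $\int(q-v_n)_+\,d\mu\to0$.

Finally, since both $P^-$ and $\tilde P_n$ have mass one,
$$\sup_A|P^-(A)-\tilde P_n(A)|=\sup_A\big(P^-(A)-\tilde P_n(A)\big)\le\sigma^-(\mathcal X)+\int(q-v_n)_+\,d\mu .$$
This proves the theorem. ∎

## 7. The order of the remainder is optimal

**Proposition 8.** Let $\mathcal X=\{0,1\}$ and $Y=X_0$, with trivial $Z$ and square loss. There is a rule $g$ with the following property. Suppose that a rule $\hat p$ and constants $c$ and $\delta_N$ satisfy
$$R(\hat p_m)\le\frac cN\sum_{t=N}^{2N-1}R(g_t)+\delta_N$$
for every i.i.d. process, every power of two $N$ and every $m\ge2N$. Then $\limsup_N N\delta_N>0$.

*Proof.* Let $g_t\equiv\theta_j$ for $2^j\le t<2^{j+1}$, where $\theta_j=\frac12$ for even $j$ and $\theta_j=\frac12+\frac18\,2^{-j/2}$ for odd $j$.

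Take $j$ even, $N=2^j$ and $m=4N$. By hypothesis, the risk of $\hat p_m$ is at most $\delta_N$ under Bernoulli$(\theta_j)$, and at most $\delta_{2N}$ under Bernoulli$(\theta_{j+1})$.

Put $\Delta=\theta_{j+1}-\theta_j$, so that $\Delta^2=1/(128N)$. The relative entropy of the second law of the sample with respect to the first is at most $4m\Delta^2=1/8$. By Pinsker's inequality, their total variation distance is at most $1/4$.

For every real $u$ we have $(u-\theta_j)^2+(u-\theta_{j+1})^2\ge\Delta^2/2$. Integrating this against the minimum of the two laws gives
$$\delta_N+\delta_{2N}\ge\frac34\cdot\frac{\Delta^2}{2}=\frac{3}{1024\,N}.$$
This holds for every even $j$, which proves the claim. ∎

I do not know whether the factor 2 in (2) is optimal. Also, Theorem 1 makes the estimator of [6] almost surely convergent by modifying it. Whether the unmodified estimator converges almost surely is not decided here.
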